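\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\Def}{Def}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\DCA}{\Delta^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\SAC}{\Sigma^1_1\mbox{-}\mathsf{AC}_0}
\newcommand{\LCA}{L_{\omega_1,\omega}\mbox{-}\mathsf{CA}}
\newcommand{\DI}{\Delta^1_1\mbox{-}\mathsf{IND}}
\newcommand{\INDEC}{\mathsf{INDEC}}
\newcommand{\IRT}{\mathsf{IRT}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\JI}{\mathsf{JI}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{The Barwise-Schlipf Theorem\\ below $\Delta^1_1$-Comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Barwise-Schlipf theorem, the nonstandard models of $\PA$ that can be
expanded to models of $\DCA$ are exactly the recursively saturated ones. We
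prove that $\Delta^1_1$-comprehension can be replaced here by either of two
strictly weaker principles: Jullien's indecomposability theorem for linear
orders, or comprehension for determined infinitary sentences. It cannot be
replaced by Halin's infinite ray theorem, which turns out to characterize the
tall models and therefore does not imply $\Sigma^1_1$-choice over $\ACA$. We
also show that there is no weakest theory for which the Barwise-Schlipf
theorem holds.
\end{abstract}

Recursive saturation entered the model theory of $\PA$ through the following
result, in which $\Def(\M)$ is the family of subsets of $M$ that are definable
in $\M$.\footnote{Parameters are allowed in definitions unless we say
otherwise.}

\bigskip

\textsc{Theorem}: (Barwise-Schlipf \cite{bs}, Enayat-Schmerl \cite{es})
\emph{A nonstandard $\M\models\PA$ is recursively saturated iff it has an
expansion $(\M,\X)\models\DCA$. When this happens, $(\M,\Def(\M))$ satisfies
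$\SAC$, and hence $\DCA$.}

\bigskip

\noindent A short proof of the last assertion, due to Feferman and to Stavi,
can be found in \cite[Lemma~IX.4.3]{sim}. The original argument that
expandability implies recursive saturation had a gap, which Enayat and Schmerl
\cite{es} discovered and closed using a lemma of Kaufmann and Schmerl
\cite{ks}. Related results for $\Delta^1_1$-comprehension over other
structures are due to Harrington, Kirousis and Schlipf \cite{hks} and to
Enayat \cite{en}.

The theory $\DCA$ is one of many \emph{theories of hyperarithmetic analysis},
that is, theories whose least $\omega$-model containing a given set consists
of the sets hyperarithmetic in it (see \cite{mon,has}). Several of these are
weaker than $\DCA$, and we ask which of them can take its place. We consider
the following principles, always over $\ACA$.

\begin{itemize}
\item $\INDEC$ (Jullien's theorem; see \cite{mon}). A linear order $L$ is
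\emph{scattered} if $\mathbb{Q}$ does not embed in it, and
\emph{indecomposable} if $L$ embeds in $B$ or in $C$ whenever $L=B+C$. It is
\emph{indecomposable to the right} (\emph{left}) if it embeds in each of its
nonempty final (initial) segments. The principle says that every scattered
indecomposable order is indecomposable to the right or to the left.

\item $\LCA$ (see \cite{mon}). A \emph{sentence} is a well-founded tree whose
leaves are labelled $\top$ or $\bot$ and whose other nodes are labelled
$\bigwedge$ or $\bigvee$. A \emph{valuation} is an assignment of truth values
to all nodes that obeys the labels. There is at most one, provably in $\ACA$.
A sentence is \emph{determined} if it has a valuation, and \emph{true} if the
root then gets the value $\top$. The principle says that for each sequence of
determined sentences, the set of indices of the true ones exists.

\item $\IRT$ (Halin's theorem; see \cite{bgs}). If an undirected graph has $k$
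pairwise disjoint rays for every $k$, then it has an infinite sequence of
pairwise disjoint rays.

\item $\SL$ (Friedman \cite{fr}). Every accumulation point of an arithmetical
subset of Cantor space is the limit of a sequence from that subset.

\item $\DI$. Induction holds for every $\Sigma^1_1$ formula that is equivalent
to a $\Pi^1_1$ formula.

\item $\JI$ (Montalb\'{a}n \cite{mon}). If the jump hierarchy over a set
exists below each element of a well-order, then it exists along the whole
well-order.
\end{itemize}

\noindent All but $\DI$ give theories of hyperarithmetic analysis. Recall that
$\M$ is \textbf{short} if the elements definable from some one $a\in M$ are
cofinal in $\M$, and \textbf{tall} otherwise. It is \textbf{short recursively
saturated} if it realizes each finitely realizable recursive type containing a
formula $x<b$.

\bigskip

\textsc{Main Theorem}: \emph{Let $\M\models\PA$ be nonstandard, of any
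cardinality, and let $\mathsf{P}$ be one of the principles in this table.}
\begin{center}
\begin{tabular}{lll}
$(a)$ & $\INDEC$, \ $\LCA$ \quad & \emph{$\M$ is recursively saturated}\\
$(b)$ & $\IRT$, \ $\SL$ & \emph{$\M$ is tall}\\
$(c)$ & $\DI$ & \emph{$\M$ is short recursively saturated}\\
$(d)$ & $\JI$ & \emph{no condition}
\end{tabular}
\end{center}
\emph{Then the following are equivalent$:$}

\smallskip

\emph{$(1)$ $\M$ meets the condition listed opposite $\mathsf{P}$.}

\smallskip

\emph{$(2)$ $\M$ has an expansion $(\M,\X)\models\ACA+\mathsf{P}$.}

\smallskip

\emph{$(3)$ $(\M,\Def(\M))\models\ACA+\mathsf{P}$.}

\bigskip

\noindent Part $(a)$ strengthens the Barwise-Schlipf theorem. Indeed, $\DCA$
proves $\INDEC$ \cite[Theorem~2.2]{mon}, and Neeman showed that the converse
fails \cite{n08}. He also showed \cite{n11} that without
$\Sigma^1_1$-induction, $\INDEC$ does not even imply \emph{unique choice}, the
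choice scheme for arithmetical formulas with unique witnesses. As for $\LCA$,
it follows from unique choice, which is a strictly weaker consequence of
$\DCA$ by a theorem of Van Wesep \cite{vw}.

Parts $(b)$ and $(d)$ show that not every theory of hyperarithmetic analysis
will do. Part $(b)$ also shows that $\IRT$ does not imply $\SAC$ over
$\mathsf{RCA}_0$ (Corollary~9), a matter left open by Barnes, Goh and Shore
\cite{bgs}. Part $(c)$ is essentially contained in the proofs in \cite{es}, and
is included to complete the picture. One would like to finish by identifying
the weakest theory that can replace $\DCA$; Theorem~10 says that there is
none.

The implication $(3)\Longrightarrow(2)$ is trivial, and in part $(a)$ the
implication $(1)\Longrightarrow(3)$ follows from the Barwise-Schlipf theorem.
The rest of the Main Theorem is proved in Theorems~3, 6, 7 and~8.

\bigskip

From now on $\M$ is a nonstandard model of $\PA$ and $\omega$ is its standard
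cut. We have $(\M,\Def(\M))\models\ACA$. If $(\M,\X)\models\ACA$, then
$\Def(\M)\subseteq\X$, and induction and overspill apply to the sets in $\X$.
We reserve \emph{recursive} for the real world and use \emph{computable} for
the same notion interpreted in $\M$, so that indices may be nonstandard. We
write $\Phi^Y_e$ for the $e$-th partial function computable from $Y$, and
$\emptyset^{(n)}$, for $n<\omega$, for the $n$-th jump as defined in $\M$.
Elementary recursion theory is used freely in $\ACA$. The letters
$\sigma,\rho$ range over the set $M^{<M}$ of finite sequences in the sense of
$\M$.

Let $t=\langle t_n:n<\omega\rangle$ be a sequence of elements of $M$. It is
\textbf{coded} if it is an initial segment of some $\sigma$. It is a
\textbf{jump sequence}, with index $e\in M$, if
\[
\M\models\Phi_e^{\emptyset^{(n)}}(n)=t_n\qquad\mbox{for all }n<\omega.
\]

\medskip

\textsc{Lemma 1}: \emph{$(a)$ If $\M$ is short, then some jump sequence is
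unbounded in $\M$.}

\smallskip

\emph{$(b)$ If $\M$ is not short recursively saturated, then some bounded jump
sequence is not coded.}

\smallskip

\emph{$(c)$ If $\M$ is not recursively saturated, then some jump sequence is
not coded.}

\bigskip

\textit{Proof}. Suppose $s_n=\tau_n(a)$, where $a\in M$ and
$\langle\tau_n:n<\omega\rangle$ is a recursive sequence of Skolem terms. By
Post's theorem there are recursive functions $g$ and $h$, with $g$ strictly
increasing, such that $s_n=\Phi_{h(n)}^{\emptyset^{(g(n))}}(a)$ in $\M$. Put
$t_{g(n)}=s_n$, and $t_m=0$ for $m$ outside the range of $g$. Computations of
$g$ and $h$ on standard inputs are absolute, so $t$ is a jump sequence, with
an index that depends on $a$. Clearly $t$ is bounded iff $s$ is. If $t$ is
coded then so is $s$, because $g$ is coded. Hence it suffices to find
sequences $s$ of this form.

\smallskip

(a) Choose $a$ witnessing shortness, and list all Skolem terms.

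\smallskip

(b) Let $\{\varphi_n(x):n<\omega\}$ be a recursive type that contains $x<b$
and is finitely realizable but omitted. Let $s_n<2^b$ be the canonical code of
the set $\{x<b:\bigwedge_{i\le n}\varphi_i(x)\}$. If $\sigma$ coded $s$, then
by overspill we would have
$\sigma(0)\supseteq\sigma(1)\supseteq\dots\supseteq\sigma(n)\neq\emptyset$ for
some nonstandard $n$. Any member of $\sigma(n)$ would realize the type.

\smallskip

(c) Unbounded sequences are not coded, so by (a) and (b) we need only recall
why a tall, short recursively saturated model is recursively saturated. By
tallness, the least realizations of the finite parts of a recursive type have
a common strict bound $b$, and so $x<b$ can be added to the type.
\hfill$\square$

\bigskip

Let $t$ be an uncoded jump sequence with index $e$, and put
$P_t=\{t\res n:n<\omega\}\subseteq M^{<M}$. The \textbf{rank} $r(\sigma)$ is
the least $n<\omega$ such that either $n=|\sigma|$ or $\sigma(n)\ne t_n$.
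\emph{Every} $\sigma$ has a standard rank, since $t$ is not coded. Let
$H(n,Y)$ be the arithmetical formula saying that $Y=\bigoplus_{i\le n}Y_i$,
where $Y_0=\emptyset$ and $Y_{i+1}=Y_i'$ for $i<n$. Let $\eta(\sigma,Y)$ be
\[
H(|\sigma|,Y)\ \wedge\ \forall i<|\sigma|\ \big(\Phi_e^{Y_i}(i)=\sigma(i)\big).
\]

\medskip

\textsc{Lemma 2}: \emph{Suppose that $(\M,\X)\models\ACA$ and $t$ is an
uncoded jump sequence.}

\smallskip

\emph{$(a)$ Every subset of $P_t$ that belongs to $\X$ is (really) finite.}

\smallskip

\emph{$(b)$ If $Y\in\X$ and $H(n,Y)$, then $n$ is standard.}

\smallskip

\emph{$(c)$ There is $Y\in\X$ with $\eta(\sigma,Y)$ iff $\sigma\in P_t$. In
that case $Y$ is unique.}

\bigskip

\textit{Proof}. (a) An infinite one would have a member of nonstandard length,
by overspill.

\smallskip

(b) If $H(n,Y)$, then $Y_i=\emptyset^{(i)}$ for all standard $i\le n$. There is
$\sigma$ of length $n$ with $\sigma(i)=\Phi_e^{Y_i}(i)$ whenever $i<n$ and the
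right side converges. If $n$ were nonstandard, $\sigma$ would code $t$.

\smallskip

(c) This follows from (b), since for standard $n$ the only solution of
$H(n,Y)$ is the definable set $\bigoplus_{i\le n}\emptyset^{(i)}$.
\hfill$\square$

\bigskip

These two lemmas already give a proof of \cite[Theorem~4]{es}. The set $P_t$
is $\Sigma^1_1$ and is not in $\X$. Its complement is also $\Sigma^1_1$, being
the set of sequences incompatible with some member of $P_t$.

For the weaker principles, the difficulty is that their instances must be
members of $\X$, while no member of $\X$ can carry out the computations of all
the $t_n$. We shall run a construction for a nonstandard number of steps,
arranged so that on input $\sigma$ the steps beyond $r(\sigma)$ have no
effect. This is in the spirit of Lachlan's theorem on satisfaction classes
\cite{la} and of the disjunctions with stopping conditions studied by Kossak
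and Wcis\l o \cite{kw}.

\bigskip

\textsc{Theorem 3}: \emph{If $(\M,\X)\models\ACA+\LCA$, then $\M$ is
recursively saturated.}

\bigskip

\textit{Proof}. Suppose not, and let $t$ be an uncoded jump sequence with
index $e$. The statement $\Phi_e^{\emptyset^{(n)}}(n)=x$ has a $\Sigma_{n+1}$
prenex form that can be found recursively from $n$. By coding the sequence of
matrices in $\M$ and using the truth definition for $\Delta_0$ formulas, we get
a computable relation $R$ such that, for $n<\omega$ and $x\in M$,
\begin{equation}
t_n=x\iff\M\models\exists y_0\forall y_1\cdots Qy_n\,
R(x,\langle y_0,\dots,y_n\rangle).\tag{$*$}
\end{equation}

In $\M$, define labelled trees $\psi_\sigma$ by recursion on $|\sigma|$. Let
$\psi_\emptyset$ be a single leaf $\top$. If $|\sigma|=n$, then
$\psi_{\sigma\cat x}$ is formed from the tree of all sequences of length at
most $n+1$ as follows. A node of length at most $n$ is labelled $\bigvee$ if
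its length is even and $\bigwedge$ if it is odd. A node $y$ of length $n+1$
becomes the root of a copy of $\psi_\sigma$ if $R(x,y)$, and a leaf $\bot$
otherwise. The family of all $\psi_\sigma$ is computable. Each $\psi_\sigma$
has height at most $|\sigma|(|\sigma|+1)/2$, so it is well-founded in
$(\M,\X)$.

If $|\sigma|$ is standard, then $\psi_\sigma$ has standard height and hence a
definable valuation. By $(*)$ and induction on $|\sigma|$, it is true iff
$\sigma\in P_t$.

If $|\sigma|$ is nonstandard, let $\rho=\sigma\res(r(\sigma)+1)$. Then
$\psi_\rho$ is false and has a definable valuation $v$. Consider the copies of
$\psi_\rho$ that the construction places in $\psi_\sigma$; their roots form a
computable set of nodes. Every node outside these copies is either a leaf
$\bot$ or has immediate successors, each of which is outside the copies or is
the root of one. So we obtain a definable valuation of $\psi_\sigma$ by using
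$v$ on each copy and giving all other nodes the value $\bot$. In particular
$\psi_\sigma$ is false.

Thus every $\psi_\sigma$ is determined in $(\M,\X)$, and
$\{\sigma:\psi_\sigma\mbox{ is true}\}=P_t$. By Lemma~2(a), this set is not in
$\X$. \hfill$\square$

\bigskip

We turn to $\INDEC$. Products of linear orders are ordered lexicographically,
with the first coordinate the most significant. Within $\ACA$, write $N$ for
the natural numbers with their usual order, and call a linear order
\textbf{normal} if its domain is $N$ and its least element is $0$. The next
lemma is a crude form of the jump inversion theorems for linear orders of
Watnick \cite{wa} and Ash (see \cite{ak}). We give the proof because we need
it uniformly and in $\ACA$.

\bigskip

\textsc{Lemma 4}: \emph{There is a primitive recursive function $j$ for which
$\ACA$ proves the following. If $\Phi_c^{Y'}$ is a normal order $A$, then
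$\Phi_{j(c)}^Y$ is a normal order $B$, and there are embeddings $A\to B$ and
$B\to A\times N$. These embeddings are defined from $Y$ and $c$ by fixed
arithmetical formulas.}

\bigskip

\textit{Proof}. By the limit lemma, $A$ has an approximation that is
computable from $Y$ uniformly in $c$. Let $\ell_s$ be the largest $\ell\le s$
such that the stage $s$ approximation linearly orders $[0,\ell]$ with $0$
least ($\ell=0$ is always allowed), and let $D_s$ be this order of
$[0,\ell_s]$. Let $q_s\le\min(\ell_s,\ell_{s+1})$ be greatest such that $D_s$
and $D_{s+1}$ agree on $[0,q_s]$. For each $i$ and all large $s$, we have
$q_s\ge i$ and $D_s$ agrees with $A$ on $[0,i]$.

We build finite orders $B_0\subseteq B_1\subseteq\cdots$ and weakly increasing
surjections $\pi_s:B_s\to D_s$, starting with $B_0=\{0\}$ and $\pi_0(0)=0$.
For $x\in B_s$, let $\pi_{s+1}(x)$ be the $D_s$-greatest $i\in[0,q_s]$ such
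that $i\le_{D_s}\pi_s(x)$. This is a weakly increasing map of $B_s$ onto the
suborder $[0,q_s]$ of $D_{s+1}$. For each $i$ with $q_s<i\le\ell_{s+1}$, add
the least unused number as a new point with $\pi_{s+1}$-value $i$, in the only
position that keeps $\pi_{s+1}$ weakly increasing. Then $B=\bigcup_sB_s$ is a
normal order, computable from $Y$ uniformly in $c$. This defines $j$.

In the usual order of $N$ we have $\pi_{s+1}(x)\le\pi_s(x)$. So
$\pi(x)=\lim_s\pi_s(x)$ exists, and $\pi:B\to A$ is weakly increasing. Fix
$i$, and fix $s_0$ such that $q_s\ge i$ for all $s\ge s_0$. From stage $s_0$
on, the fibre $\pi_s^{-1}(i)$ is nonempty, loses no points, and receives no
newly created points. An old point that joins it at stage $s+1$ has
$\pi_s$-value above $i$ in $D_s$, and so lies to the right of all of
$\pi_s^{-1}(i)$. Hence $\pi^{-1}(i)$ is nonempty, and each of its points has
only finitely many predecessors in it. Embed $A$ in $B$ by sending $i$ to the
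first point of $\pi^{-1}(i)$. Embed $B$ in $A\times N$ by sending $x$ to
$(\pi(x),p)$, where $p$ is the number of predecessors of $x$ in its fibre.
\hfill$\square$

\bigskip

Let $W$ be the following order of $M$, with the even elements increasing and
then the odd ones decreasing:
\[
0,\ 2,\ 4,\ \dots\quad\dots,\ 5,\ 3,\ 1.
\]
For $1\le m\in M$, let $W^m$ be the lexicographic order of the sequences of
length $m$. Iterated pairing identifies $W^m$ with a normal order, computably
and uniformly in $m$. Padding with zeros embeds $W^m$ in $W^{m'}$ when
$m\le m'$. Fix a nonstandard $d\in M$, and put
\[
K=W^d,\qquad m_i=2d(i+1)\quad\mbox{for }i\in M.
\]
The next lemma produces computable orders whose sizes follow the rank
function, although that function is not definable.

\bigskip

\textsc{Lemma 5}: \emph{Let $t$ be an uncoded jump sequence. There is a
computable family $\langle A_k:k\in K\rangle$ of normal orders such that, for
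each $n<\omega$, there are definable families of embeddings
\[
W^{m_n}\longrightarrow A_k\longrightarrow W^{m_n+n},
\]
indexed by the $k\in K$ of rank $n$.}

\bigskip

\textit{Proof}. Let $e$ be an index of $t$. In $\M$, define indices $c_i(k)$
for $k\in K$ by downward recursion on $i\le d$. Let $c_d(k)=0$. For $i<d$, let
$c_i(k)$ be an index of the following program, whose oracle we call $Y$.
\begin{quote}
First compute $\Phi_e^Y(i)$. If the result differs from $k(i)$, compute the
order $W^{m_i}$. If it equals $k(i)$, run $\Phi^Y_{j(c_{i+1}(k))}$.
\end{quote}
This recursion only manipulates indices, and $c_i(k)$ is a primitive recursive
function of $i,k,e,d$.

Suppose $r(k)=n$, and for $i\le n$ put
$A_k^i=\Phi_{c_i(k)}^{\emptyset^{(i)}}$. Since $k(n)\ne t_n$, we have
$A_k^n=W^{m_n}$. For $i<n$ we have $k(i)=t_i$, so
$A_k^i=\Phi_{j(c_{i+1}(k))}^{\emptyset^{(i)}}$. Apply Lemma~4 in
$(\M,\Def(\M))$ for $i=n-1,\dots,0$ in turn. It shows that each $A_k^i$ is a
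normal order, with embeddings $A_k^{i+1}\to A_k^i\to A_k^{i+1}\times(M,<)$.
Put $A_k=A_k^0$. Since $(M,<)$ embeds in $W$, composition gives the required
embeddings. Only $n$ steps are involved, each given by fixed formulas, so one
pair of formulas works for all $k$ of rank $n$.

Finally, every $k\in K$ has a standard rank. So
$A_k=\Phi^\emptyset_{c_0(k)}$ is total for every $k\in K$, and the family is
computable. \hfill$\square$

\bigskip

As in the reversals of Montalb\'{a}n \cite{mon} and Neeman \cite{n08}, we
refute $\INDEC$ with an order that can be compressed towards a cut that is
missing from the model.

\bigskip

\textsc{Theorem 6}: \emph{If $(\M,\X)\models\ACA+\INDEC$, then $\M$ is
recursively saturated.}

\bigskip

\textit{Proof}. Suppose not, and let $t$ be an uncoded jump sequence. Changing
one term, we may assume $t_0=2$. Take the orders $A_k$ from Lemma~5, and let
\[
L=\sum_{k\in K}\,W\times A_k
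\]
be the lexicographic order of the triples $(k,w,x)$ with $k\in K$, $w\in W$
and $x\in A_k$. This order is computable, so it is in $\X$. For
$|\sigma|\le d$, let $L_\sigma$ be the interval of those triples in which $k$
extends $\sigma$. For $1\le n<\omega$, write $L=U_n+L_{t\res n}+V_n$. Four
claims show that $L$ is a counterexample to $\INDEC$ in $(\M,\X)$.

\smallskip

\emph{For $1\le n<\omega$, there is a definable embedding of $L$ in
$L_{t\res n}$}: The triples in $U_n$ and $V_n$ have $r(k)<n$. Combining $n$ of
the families from Lemma~5, we get a definable family of embeddings
$A_k\to W^{m_{n-1}+n-1}$ for all such $k$. Thus $U_n$ and $V_n$ embed
definably in
\[
K\times W\times W^{m_{n-1}+n-1}\cong W^{d+m_{n-1}+n},
\]
and hence in $W^{m_n}$, because $d+n\le 2d$. Let $k^-$ and $k^+$ be the
sequences of length $d$ that continue $t\res n$ with $0$'s and with $1$'s,
respectively. They are the first and last elements of $K$ that extend
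$t\res n$, and both have rank at least $n$. By Lemma~5 again, there are
definable embeddings $u:U_n\to A_{k^-}$ and $v:V_n\to A_{k^+}$. For
$p=(k,w,x)\in L$, put
\[
g(p)=\begin{cases}
(k^-,0,u(p)) & \mbox{if }p\in U_n,\\
(k,w+2,x) & \mbox{if }k=k^-\mbox{ and $w$ is even},\\
(k,w+2,x) & \mbox{if }k=k^+\mbox{ and $w$ is odd},\\
(k^+,1,v(p)) & \mbox{if }p\in V_n,\\
p & \mbox{otherwise.}
\end{cases}
\]
The two shifts vacate the first copy of $A_{k^-}$ and the last copy of
$A_{k^+}$, which then receive $U_n$ and $V_n$. So $g$ embeds $L$ in
$L_{t\res n}$.

\smallskip

\emph{$L$ is scattered}: Clearly $W$ is scattered. A weakly increasing map
from an interval of $\mathbb{Q}$ to a scattered order is not injective, so it
is constant on a nondegenerate subinterval. It follows that $W^m$ is scattered
for each $m\in M$. For if $f\in\X$ embedded $\mathbb{Q}$ in $W^m$, then
arithmetical induction on $i\le m$ would give a nondegenerate interval on
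which the first $i$ coordinates of $f$ are constant, which is absurd for
$i=m$. Now suppose $f\in\X$ embeds $\mathbb{Q}$ in $L$. Since $K$ is
scattered, $f$ maps an interval into a single block $W\times A_k$. By Lemma~5
that block embeds definably in some $W^m$, a contradiction.

\smallskip

\emph{$L$ is indecomposable}: Suppose $L=B+C$ with $B,C\in\X$. Let $S\in\X$ be
the set of $\sigma$ such that $L_\sigma$ meets both $B$ and $C$. It is closed
under initial segments. It has at most one member of each length, since
distinct sequences of the same length give disjoint intervals. If
$P_t\subseteq S$, then by overspill $S$ has a member of nonstandard length,
and this member codes $t$. So some $L_{t\res n}$, with $1\le n<\omega$, is
contained in $B$ or in $C$. Now apply the first claim.

\smallskip

\emph{$L$ is indecomposable neither to the right nor to the left}: Since $t_0$
is not an endpoint of $W$, both $U_1$ and $V_1$ are nonempty. Suppose $h\in\X$
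embeds $L$ in $V_1$, and let $g$ be the embedding of $L$ in $L_{t\res 1}$
found above. Then $g[L]<h[L]$, so any $p\in h[g[L]]$ satisfies
$g[L]<p<h[h[L]]$. In $(\M,\X)$, define points $p_\sigma$, for binary sequences
$\sigma$, by
\[
p_\emptyset=p,\qquad p_{0\cat\sigma}=g(p_\sigma),\qquad
p_{1\cat\sigma}=h(h(p_\sigma)).
\]
By induction on $|\sigma|$, we have
$p_{\sigma\cat0\cat\rho}<p_\sigma<p_{\sigma\cat1\cat\rho}$ for all $\rho$. So
the $p_\sigma$ form a copy of $\mathbb{Q}$, contrary to the second claim. An
embedding of $L$ in $U_1$ is ruled out symmetrically. \hfill$\square$

\bigskip

For the next theorem we use the following result of Barnes, Goh and Shore
\cite[Sect.~8]{bgs}, where its conclusion is called $\mathsf{WIRT}$:
\emph{$\ACA$ proves that if $\langle X_k\rangle_k$ is a sequence in which each
$X_k$ is a list of $k$ disjoint rays of a graph $G$, then $G$ has an infinite
sequence of disjoint rays.} The use of forests made of trees with unique
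branches is also taken from that paper.

\bigskip

\textsc{Theorem 7}: \emph{$(a)$ If $\M$ is tall, then
$(\M,\Def(\M))\models\IRT+\SL$.}

\smallskip

\emph{$(b)$ If $\M$ is short and $(\M,\X)\models\ACA$, then both $\IRT$ and
$\SL$ fail in $(\M,\X)$.}

\bigskip

\textit{Proof}. (a) We adapt the Feferman-Stavi argument to show that
$(\M,\Def(\M))$ satisfies a monotone form of choice. Let $\varphi(k,X)$ be
arithmetical. Suppose that $\forall k\exists X\varphi(k,X)$ holds, and that
$\varphi(k,X)$ implies $\varphi(k',X)$ whenever $k'\le k$. All number and set
parameters of $\varphi$ are definable from a single $a\in M$. For
$1\le n<\omega$, let $\langle S^n_y:y\in M\rangle$ be the usual universal
family of $\Sigma_n$ sets, and put
\[
I_n=\{k:\exists y\,\varphi(k,S^n_y)\}.
\]
Each $I_n$ is an initial segment definable from $a$, and $\bigcup_nI_n=M$. If
every $I_n$ were proper, the elements $\min(M\setminus I_n)$ would be
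definable from $a$ and cofinal in $\M$. As $\M$ is tall, $I_n=M$ for some $n$.
Taking the least $y$ for each $k$, we get a definable sequence
$\langle X_k:k\in M\rangle$ with $\varphi(k,X_k)$ for all $k$.

For $\IRT$, let $\varphi(k,X)$ say that the first $k$ columns of $X$ are
disjoint rays of the given graph, and then apply $\mathsf{WIRT}$. For $\SL$,
with $Z$ an accumulation point of the arithmetical class $\mathcal{A}$, let
$\varphi(k,X)$ say that $X\in\mathcal{A}$, that $X\ne Z$, and that $X$ agrees
with $Z$ below $k$.

\smallskip

(b) Let $t$ be an unbounded jump sequence. It is not coded, so Lemma~2
applies.

Let $\mathcal{A}$ be the class of sets
$\{\langle\sigma,0\rangle\}\cup\{\langle\sigma,y+1\rangle:y\in Y\}$ such that
$\eta(\sigma,Y)$. This class is arithmetical, since $\sigma$ and $Y$ can be
read off from the set. It has one member for each $\sigma\in P_t$, and no
others. These members are nonempty and their least elements are unbounded in
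$\M$, so $\emptyset$ is an accumulation point of $\mathcal{A}$. By Lemma~2(a),
a sequence in $\X$ of members of $\mathcal{A}$ takes only finitely many
values, so it does not converge to $\emptyset$. Thus $\SL$ fails.

By the normal form theorem with unique witnesses \cite[Lemma~V.5.4]{sim}, there
is a computable family of trees $T_\sigma$ such that, provably in $\ACA$, the
branches of $T_\sigma$ correspond one-to-one to the sets $Y$ with
$\eta(\sigma,Y)$. So $T_\sigma$ has exactly one branch in $\X$ if
$\sigma\in P_t$, and none otherwise. View these trees as undirected graphs,
and let $G$ be the disjoint union of $\max\sigma$ copies of $T_\sigma$ for
each nonempty $\sigma$, where $\max\sigma$ is the largest entry of $\sigma$.
Given $k\in M$, choose $\sigma\in P_t$ with $\max\sigma\ge k$. The copies of
the branch of $T_\sigma$ provide $k$ disjoint rays.

Conversely, a ray in a tree cannot move towards the root forever, and once it
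moves away from the root it must keep doing so. It therefore shares a tail
with a branch. So every ray of $G$ in $\X$ lies in a copy of some $T_\sigma$
with $\sigma\in P_t$, and disjoint rays lie in different copies. By
Lemma~2(a), a sequence in $\X$ of disjoint rays involves only finitely many
$\sigma$, and so only boundedly many copies. By the pigeonhole principle in
$(\M,\X)$, the sequence is not indexed by all of $M$. Thus $\IRT$ fails.
\hfill$\square$

\bigskip

\textsc{Theorem 8}: \emph{$(a)$ If $\M$ is short recursively saturated, then
$(\M,\Def(\M))\models\DI$.}

\smallskip

\emph{$(b)$ If $(\M,\X)\models\ACA+\DI$, then $\M$ is short recursively
saturated.}

\smallskip

\emph{$(c)$ $(\M,\Def(\M))\models\JI$ for every nonstandard $\M$.}

\bigskip

\textit{Proof}. (a) Let $A$ be $\Delta^1_1$-definable in $(\M,\Def(\M))$.
Restricting the set quantifier to $\Sigma_n$ sets for each $n$, as in
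\cite[Lemma~1(a)]{es}, we can write $A=\bigcup_{n<\omega}A_n$ and
$M\setminus A=\bigcup_{n<\omega}B_n$, where the $A_n$ and $B_n$ are defined by
recursive sequences of formulas with one parameter. For $b\in M$, the set of
formulas $\{x<b\}\cup\{x\notin A_n\cup B_n:n<\omega\}$ is not realized, so it
is not finitely realizable. Hence $A\cap[0,b)$ is definable, and induction
holds for $A$.

\smallskip

(b) Otherwise there is an uncoded jump sequence $t$ with all $t_n<b$, for some
$b\ge2$. Identify each $k<b^d$ with its sequence of $d$ digits in base $b$,
most significant first, where $d$ is nonstandard. Let
\[
I=\{k<b^d:k(n)<t_n\mbox{ for }n=r(k)\}.
\]
This is a proper initial segment of $\M$. Any member of $P_t$ followed by
zeros is in $I$. So $0\in I$, and $I$ has no greatest element, since $k\in I$
is less than $t\res(r(k)+1)$ followed by zeros. To decide whether $k<b^d$ is
in $I$, it suffices to compare $k$ with any member of $P_t$ that is
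incompatible with it. So $I$ is $\Delta^1_1$-definable by Lemma~2(c), and
$\DI$ fails.

\smallskip

(c) Let $\alpha$ be a well-order in $(\M,\Def(\M))$ for which the hypothesis
of $\JI$ holds. Suppose $\alpha$ has more than $c$ elements for some
nonstandard $c$. Then some element has exactly $c$ predecessors. The jump
hierarchy below that element is a definable set from which every
$\emptyset^{(n)}$, $n<\omega$, is computable. This contradicts the
arithmetical hierarchy theorem in $\M$. So $\alpha$ has a standard finite
number of elements, and the hierarchy along $\alpha$ is definable.
\hfill$\square$

\bigskip

This completes the proof of the Main Theorem.

\bigskip

\textsc{Corollary 9}: \emph{Every completion of $\PA$ has a model $\M$ such
that $(\M,\Def(\M))$ satisfies $\IRT+\SL+\JI$ and none of $\INDEC$, $\LCA$,
$\DI$. In particular, $\ACA+\IRT+\SL$ does not prove $\SAC$, or even unique
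choice.}

\bigskip

\textit{Proof}. Let $\M_0$ be a model of the completion that is generated by a
nonstandard element $a$. It omits the finitely realizable recursive type
consisting of $x<a$ and all $x\ne\tau(a)$, where $\tau$ is a Skolem term. By
the MacDowell-Specker theorem, there is an $\omega$-chain of proper elementary
end extensions starting with $\M_0$. Its union $\M$ is tall and still omits
this type. Now apply the Main Theorem. \hfill$\square$

\bigskip

Call a set $T\supseteq\ACA$ of sentences a \textbf{Barwise-Schlipf theory} if
the nonstandard models of $\PA$ that expand to models of $T$ are exactly the
recursively saturated ones. By the Main Theorem, this applies to every
subtheory of $\SAC$ that extends $\ACA$ and proves $\INDEC$ or $\LCA$. Our
last result shows that the hypothesis of the Barwise-Schlipf theorem has no
optimal form, and that the sentences which can serve as that hypothesis have
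no effective description.

\bigskip

\textsc{Theorem 10}: \emph{$(a)$ For every Barwise-Schlipf theory there is a
strictly weaker one.}

\smallskip

\emph{$(b)$ The set of sentences $\theta$ provable in $\DCA$ for which
$\ACA+\theta$ is a Barwise-Schlipf theory is $\Pi^1_1$-complete.}

\bigskip

\textit{Proof}. Let $J(n)$ be the formula $\exists Y\,H(n,Y)$. Then $\ACA$
proves $J(n)$ for each $n<\omega$. By Lemmas~1(c) and~2(b), if
$(\M,\X)\models\ACA$ and $\M$ is not recursively saturated, then $J$ defines
$\omega$.

\smallskip

(a) Let $T$ be a Barwise-Schlipf theory. Since $\ACA$ is not one, some
$\theta\in T$ is unprovable in $\ACA$. Let $\chi_i$ say that the $i$-th Turing
machine halts within $n$ steps for some $n$ satisfying $J$. If the machine
really halts, then $\ACA\vdash\chi_i$. If the consistent theory
$\ACA+\neg\theta$ refuted $\chi_i$ for every nonhalting machine $i$, then the
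set of nonhalting machines would be recursively enumerable. So there is a
nonhalting $i$ such that $\ACA+\neg\theta+\chi_i$ is consistent. In any model
of $\ACA+\chi_i$, some nonstandard element satisfies $J$, so the first order
part is recursively saturated. Put
\[
T'=\ACA+\{\varphi\vee\chi_i:\varphi\in T\}.
\]
Then $T\vdash T'$ and $T'\nvdash\theta$. Every model of $T'$ satisfies $T$ or
$\chi_i$, so $T'$ is a Barwise-Schlipf theory.

\smallskip

(b) If $\DCA\vdash\theta$, then every recursively saturated model of $\PA$
expands to a model of $\ACA+\theta$. By the L\"{o}wenheim-Skolem theorem, the
remaining requirement need only be checked for countable $(\M,\X)$. So the set
is $\Pi^1_1$. For a primitive recursive tree $S\subseteq\omega^{<\omega}$, let
$\beta_S$ be the sentence
\[
\exists\sigma\,\forall n\,\big[J(n)\rightarrow
\big(n<|\sigma|\wedge J(\sigma(n))\wedge\sigma\res n\in S\big)\big],
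\]
and let $\theta_S$ be $\INDEC\vee\beta_S$, which is provable in $\DCA$.
Suppose that $(\M,\X)\models\ACA$ and $\M$ is not recursively saturated. Then
$\INDEC$ fails by Theorem~6, and $J$ defines $\omega$. So $\theta_S$ holds iff
some branch of $S$ is coded in $\M$. Each element of $\omega^\omega$ is coded
in some finitely generated nonstandard model, and no such model is recursively
saturated. Hence $\ACA+\theta_S$ is a Barwise-Schlipf theory iff $S$ is
well-founded. \hfill$\square$

\bigskip

Some comments on the scope of these results are in order.

\smallskip

The counterexamples in Theorems~3 and~6 are computable in $\M$, so the two
principles are needed only for instances without set parameters. In Theorem~3
we may also restrict attention to sequences $\sigma$ below a fixed nonstandard
length. Thus comprehension for sequences of determined sentences of bounded
finite height already gives a Barwise-Schlipf theory, even though it holds in
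the $\omega$-model of arithmetical sets.

\smallskip

The proofs of Theorems~3 and~6 relativize to any $Z\in\X$, with $Z$ in place
of $\emptyset$ as the base of the jump hierarchy and $(\M,Z)$ in place of
$\M$. So if $\M$ is nonstandard and $(\M,\X)$ satisfies $\ACA$ together with
$\INDEC$ or $\LCA$, then $(\M,Z)$ is recursively saturated for every $Z\in\X$.

\smallskip

The proof of Theorem~7(a), and with it Corollary~9, applies to every variant
of $\IRT$ whose counterpart of $\mathsf{WIRT}$ is provable in $\ACA$. This
includes the variants that \cite{bgs} derives from $\SAC$. For $\SL$, the
equivalence with $\Sigma^1_1$-choice was stated by Friedman \cite{fr} and
proved by Conidis \cite{co}. Hashimoto \cite{has} noticed that this proof uses
$\Sigma^1_1$-induction and left open whether that use can be avoided. By
Corollary~9, the equivalence is not provable in $\ACA$. The models in that
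corollary fail $\DI$, however, and we do not decide whether $\IRT$ implies
$\SAC$ in the presence of $\Sigma^1_1$-induction or in $\omega$-models.

\end{document}
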